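\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\spc}{\mathfrak{s}}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\Zhh}{\widehat{\widehat{Z}}{}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}

\begin{document}
\title{A Two-Variable Series for Every Closed 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a series $Z(t,q)$ with integer coefficients to every planar open book of a closed oriented $3$-manifold. At each root of unity it sums to a rational function of $t$, and we prove that the value of this function at $t=1$ is, up to normalization, the Witten--Reshetikhin--Turaev (WRT) invariant. For negative definite plumbings the construction recovers the two-variable series of Akhmechet, Johnson, and Krushkal, and shows that their variable $t$ counts points in configuration spaces of the page. This gives a topological interpretation of the $t$-deformed WRT invariants of Liles and McSpirit. We also prove that, for $t\neq\pm1$, these deformed invariants do not come from a finite-dimensional TQFT or from finite type invariants of the manifold alone.
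\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Lawrence and Zagier \cite{LZ} discovered that the Witten--Reshetikhin--Turaev (WRT) invariants \cite{RT} of the Poincar\'e sphere are the radial limits of a single power series with integer coefficients. This series became a model for the notion of a quantum modular form \cite{Zagier}. Gukov, Pei, Putrov, and Vafa (GPPV) conjectured that every rational homology sphere has such series $\Zhat_\spc(q)$, indexed by spin$^c$ structures \cite{GPPV,GM}. They defined them for negative definite plumbings, where the radial limit formula was proved by Murakami \cite{Murakami}. Further families are treated in \cite{GM,ParkR,ParkSkein}, but no general construction is known. Habiro's invariant \cite{Habiro} unifies the WRT invariants of integral homology spheres in a different way, as an element of a cyclotomic completion.

Starting from lattice cohomology, Akhmechet, Johnson, and Krushkal (AJK) refined $\Zhat_\spc(q)$ to a two-variable series $\Zhh_\spc(t,q)$ \cite{AJK}. For Brieskorn spheres and $t$ a root of unity, Liles and McSpirit \cite{LM} computed its radial limits and proved quantum modularity; see also \cite{Liles} for Seifert manifolds. These limits deform the WRT invariants, and \cite{LM} leaves their topological interpretation as an open question.

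In this paper we answer that question with a construction that applies to all closed $3$-manifolds, hyperbolic ones included. Every closed connected oriented $3$-manifold $Y$ has a planar open book $\beta$. From the action of its monodromy on the homology of configuration spaces of the page, we define in Section \ref{sec:def} a series $Z_\beta(t,q)$ with spin$^c$ components $Z_{\beta,\spc}(t,q)$. When $Y$ is a rational homology sphere,
\[
Z_{\beta,\spc}(t,q)\in q^{\Delta_\spc}\,\Z[q^{\pm1}]((t^{1/2})),\qquad \Delta_\spc\in\Q .
\]
In Section \ref{sec:roots} we define the evaluation $\ev_\xi$ at a root of unity $\xi$. For an integral homology sphere it is the substitution $q=\xi$. For a rational homology sphere it is $\sum_\spc c_\spc(\xi)Z_{\beta,\spc}(t,\xi)$, where the $c_\spc(\xi)$ are the Gauss sums of the GPPV conjecture. Our main result is the following.

\begin{theorem}\label{thm:main}
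Let $\beta$ be a planar open book of a closed oriented $3$-manifold $Y$, and let $\xi$ be a root of unity of order $K\geq2$. Then $\ev_\xi Z_\beta$ converges for $0<|t|<1$, and
\[
\ev_\xi Z_\beta=2(\xi^{1/2}-\xi^{-1/2})^{1+b_1(Y)}\,\tau_\xi(\beta;t),
\]
where $\tau_\xi(\beta;t)$ is the rational function of $t^{1/2}$ given by the finite surgery formula \eqref{eq:deformed}. This function is regular at $t^{1/2}=1$, and
\[
\tau_\xi(\beta;1)=\tau_\xi(Y),
\]
the $SU(2)$ WRT invariant of $Y$.
\end{theorem}

The AJK series is defined by averaging two Laurent expansions at each vertex of a plumbing tree $\Gamma$. Let $\Zhh^+_\spc$ be the version that uses only the expansion at infinity. For a Brieskorn sphere,
\begin{equation}\label{eq:average}
\Zhh(t,q)=\tfrac12\big(\Zhh^+(t,q)+\Zhh^+(t^{-1},q)\big).
\end{equation}
A plumbing tree has a standard planar open book $\beta_\Gamma$. We call $\Gamma$ \emph{reduced} if it has no vertex of weight $-1$ and degree at most $1$. Every negative definite plumbed manifold has a reduced tree.

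\begin{theorem}\label{thm:plumbed}
Let $\Gamma$ be a reduced negative definite plumbing tree for $Y$.
\begin{enumerate}
\item Under an explicit affine bijection of spin$^c$ labels, $Z_{\beta_\Gamma,\spc}(t,q)=\Zhh^+_\spc(t,q)$.
\item Let $\xi$ have order $K\geq 2$. Then $Z_{\beta_\Gamma,\spc}(t,\xi)$ is a rational function of $t$. If $|\zeta|=1$ and $\zeta^{K|H_1(Y)|}\neq1$, then
\[
\lim_{\epsilon\searrow0}\Zhh_\spc(\zeta,\xi e^{-\epsilon})=Z_{\beta_\Gamma,\spc}(\zeta,\xi).
\]
\end{enumerate}
In particular, for $\zeta^K\neq1$ the deformed WRT invariant of a Brieskorn sphere defined in \cite{LM} equals $2(\xi^{1/2}-\xi^{-1/2})\,\tau_\xi(\beta_\Gamma;\zeta)$.
\end{theorem}

The finitely many remaining values of $\zeta$ are treated at the end of Section \ref{sec:radial}.

\begin{remark}
Theorem \ref{thm:main} is the GPPV formula with two limits exchanged. The conjecture sets $t=1$ and then lets $q\to\xi$, whereas we set $q=\xi$ and then let $t\to1$. We do not prove the conjecture in its original form, nor any modularity statement. Our series need not converge for $|q|<1$, although it does for infinitely many hyperbolic manifolds (Proposition \ref{prop:conv}). It also depends on the open book.
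\end{remark}

One may ask whether the deformed invariants have a similar interpretation that needs no open book. Call an invariant $I$ of oriented integral homology spheres \emph{tame} if, for every knot $k$ in such a manifold $Y$, the function $n\mapsto I(Y_{1/n}(k))$ is an exponential polynomial on $\Z$. Finite type invariants are tame. So are the invariants of any TQFT with a finite-dimensional space on the torus, since $I(Y_{1/n}(k))$ is then a matrix coefficient of the $n$th power of a Dehn twist.

\begin{theorem}\label{thm:nogo}
Let $\xi$ have order $K\geq3$, and let $|\zeta|=1$, $\zeta^K\neq1$ and $\zeta\neq-1$. There is no tame invariant $I$ with $I(\Sigma)=\lim_{\epsilon\searrow0}\Zhh_\Sigma(\zeta,\xi e^{-\epsilon})$ for all Brieskorn spheres $\Sigma$.
\end{theorem}

Several ingredients come from earlier work. Braid actions on Verma modules were used by Park to construct series for knot complements \cite{ParkR}, and to relate these series to counts of closed orbits \cite{ParkFlow}. The Laplace transform form of surgery appears in \cite{BBL,GM}. Anghel \cite{Anghel} gave a configuration space model for WRT invariants, one level at a time. For plumbings that need not be definite, a second variable is used as a regulator in \cite{Ri,MT}. The refinement of \cite{Pei}, which is related to refined Chern--Simons theory, is a different deformation.

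Section \ref{sec:def} defines the series. Section \ref{sec:series} computes it for plumbings and gives examples. Theorem \ref{thm:main} is proved in Section \ref{sec:roots}, radial limits are studied in Section \ref{sec:radial}, and Theorem \ref{thm:nogo} is proved in Section \ref{sec:nogo}.

\section{The Series of a Planar Open Book}\label{sec:def}

Throughout, $\{n\}=q^{n/2}-q^{-n/2}$ and $[n]=\{n\}/\{1\}$. For a vector $x$ we write $\mathsf{S}(x)$ for the sum of its coordinates.

\subsection{Planar Open Books}
The mapping class group of a disc with $s\geq1$ holes, relative to its boundary, is the group of framed pure braids on $s$ strands. A right-handed Dehn twist corresponds to a positive full twist of the enclosed framed strands. The open book with monodromy $\beta$ is the result $Y$ of surgery on the closure of $\beta$, and every closed connected oriented $3$-manifold arises in this way \cite{Rolfsen}.

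We number the boundary components of the page $0,1,\dots,s$, with $0$ the outer one. We also fix integers $f_0,\dots,f_s$, one for each binding component, and regard them as part of $\beta$. They are arbitrary in Theorem \ref{thm:main}.

Let $B$ be the linking matrix of $\beta$, with $b_+$ positive and $b_-$ negative eigenvalues. Put $\sigma=b_+-b_-$ and $d_i=\sum_{j\neq i}B_{ij}$. Adding $B(1,\dots,1)^T$ carries $d+2\Z^s$ onto the set of characteristic vectors, so
\begin{equation}\label{eq:spinc}
\mathrm{spin}^c(Y)\cong(d+2\Z^s)/2B\Z^s .
\end{equation}

\subsubsection{Key example: plumbed manifolds}
Let $\Gamma$ be a reduced negative definite tree with vertex set $\V$, weights $m_v$, degrees $\delta_v$ and plumbing matrix $M$. Take a sphere with $|m_v+\delta_v|$ holes for each vertex $v$, and join the spheres by one neck for each edge. Let $C$ be the set of curves consisting of the core of each neck and a curve parallel to each hole. Put $f_c=1$ for a neck and $f_c=-\mathrm{sgn}(m_v+\delta_v)$ for a hole at $v$. By \cite[Section 3]{EO}, the product of the $f_c$th powers of the right-handed Dehn twists along the curves $c\in C$ is the monodromy of an open book for the plumbed manifold. We choose any hole as the outer one, give each hole its integer $f_c$, and call the result $\beta_\Gamma$.

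Let $F^+_\delta(r)$ and $F^-_\delta(r)$ be the coefficients of $z^{-r}$ in the expansions of $(z-z^{-1})^{2-\delta}$ at $\infty$ and at $0$, and let $\widehat F_\delta$ be their average. For $\spc\in(\delta+2\Z^\V)/2M\Z^\V$, the series of \cite{AJK,LM} is
\begin{equation}\label{eq:AJK}
\Zhh_\spc(t,q)=q^{-(3|\V|+\tr M)/4}\sum_{r\in\spc}\ \prod_{v}\widehat F_{\delta_v}(r_v)\;t^{\mathsf{S}(r)/2}\,q^{-r^TM^{-1}r/4}.
\end{equation}
Replacing $\widehat F$ by $F^+$ defines $\Zhh^+_\spc$. The identity $F^-_\delta(r)=(-1)^\delta F^+_\delta(-r)$ gives \eqref{eq:average}.

\subsection{Verma Modules}
We use the standard ribbon structure of $U_q(\mathfrak{sl}_2)$; see \cite{Ohtsuki}. For now $q\neq1$ is a positive real number. For real $\gamma$, the Verma module $V(\gamma)$ has basis $e_0,e_1,\dots$, with
\[
He_a=(\gamma-1-2a)e_a,\qquad Fe_a=e_{a+1},\qquad Ee_a=[a][\gamma-a]e_{a-1}.
\]
A positive twist acts on $V(\gamma)$ by $q^{(\gamma^2-1)/4}$. A positive crossing acts by
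\begin{equation}\label{eq:R}
R=q^{H\otimes H/4}\sum_{r\geq0}q^{r(r-1)/4}\frac{\{1\}^r}{[r]!}E^r\otimes F^r
\end{equation}
followed by the flip. So a framed pure braid $\beta$ acts on $V(\gamma_1)\otimes\dots\otimes V(\gamma_s)$, preserving the degree $a_1+\dots+a_s$. Let $T_k(\gamma)$ be its trace in degree $k$, and put
\[
\Lambda_k(\gamma)=T_k(\gamma)-T_{k-1}(\gamma),\qquad T_{-1}=0.
\]
For generic $\gamma$ the tensor product is a direct sum of Verma modules. Then $\Lambda_k$ is the trace on the highest weight vectors of degree $k$, that is, on the multiplicity space of $V(-\gamma_0)$, where $\gamma_0$ is defined by
\begin{equation}\label{eq:gamma0}
\gamma_0+\gamma_1+\dots+\gamma_s=2k+s-1.
\end{equation}

\begin{remark}
This multiplicity space is the Lawrence representation \cite{Lawrence}, the twisted homology of the configuration space of $k$ points in the page \cite{Kohno,Martel}. Up to a sign and a monomial, $\Lambda_k$ is therefore the twisted Lefschetz number of the monodromy on that space. The proofs below do not use this fact.
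\end{remark}

\begin{lemma}\label{lem:shape}
There is a $\kappa\in\frac14\Z$, independent of $k$, such that
\[
T_k(\gamma)\in q^{\gamma^TB\gamma/4-d\cdot\gamma/2+\kappa}\;\Z[q^{\pm1},q^{\pm\gamma_1},\dots,q^{\pm\gamma_s}].
\]
\end{lemma}

\begin{proof}
Put $\lambda_i=\gamma_i-1$, and rescale $e_{a_1}\otimes\dots\otimes e_{a_s}$ by $\prod_{i<j}q^{\lambda_ia_j/2}$. By \eqref{eq:R}, a positive crossing of strands with highest weights $\lambda,\mu$ acts in the new bases by
\begin{equation}\label{eq:matrix}
e_{a,b}\longmapsto q^{\lambda\mu/4}\sum_{r=0}^a\binom ar_{\!q}q^{(a-r)(b-\mu)}\prod_{j=1}^r(1-q^{a-j-\lambda})\;e_{b+r,a-r},
\end{equation}
where $\binom ar_q\in\Z[q]$ is the Gaussian binomial coefficient. Apart from the scalar $q^{\lambda\mu/4}$, the entries lie in the stated ring. The same holds for the inverse, because up to the flip the matrix is triangular with monomials on the diagonal. The scalars from all crossings and framings multiply to $q$ raised to the power
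\[
\tfrac12\sum_{i<j}B_{ij}(\gamma_i-1)(\gamma_j-1)+\tfrac14\sum_iB_{ii}(\gamma_i^2-1),
\]
which has the stated form.
\end{proof}

\subsection{The Two-Variable Series}
A \emph{Gaussian} is a function $q^{\gamma^TB\gamma/4+\ell\cdot\gamma/2+c}$ with $\ell\in d+2\Z^s$ and $c\in\frac14\Z$. Distinct Gaussians are linearly independent functions of $(q,\gamma)$. Let $\G_B$ be the abelian group they generate, modulo the translations $\gamma\mapsto\gamma+2x$ for $x\in\Z^s$. Such a translation changes $\ell$ by $2Bx$, so $\G_B$ is graded by the set \eqref{eq:spinc}.

Put $w_i(n)=t^{f_i/2}q^{n/2}-t^{-f_i/2}q^{-n/2}$. With $\gamma_0$ as in \eqref{eq:gamma0}, define
\begin{equation}\label{eq:Phi}
\Phi_\beta(\gamma)=-\sum_{k\geq0}t^{k+\frac{s-1}2}\,\Lambda_k(\gamma)\prod_{i=0}^sw_i(\gamma_i).
\end{equation}
Each $q^{\gamma_i/2}$ occurs to an even power in the product. By Lemma \ref{lem:shape}, $\Phi_\beta$ is therefore a Laurent series in $t^{1/2}$ whose coefficients are finite integer combinations of Gaussians. All the constants $c$ that occur are congruent modulo $\Z$.

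\begin{definition}
$Z_\beta(t,q)$ is the class of $(-1)^{b_+}q^{3\sigma/4}\Phi_\beta$ in $\G_B((t^{1/2}))$, and $Z_{\beta,\spc}(t,q)$ is its component of degree $\spc$.
\end{definition}

If $\det B\neq0$, the class of a Gaussian is determined by its degree and by the critical value of its exponent. We then identify each graded piece of $\G_B$ with a group of Laurent polynomials by the Laplace transform
\begin{equation}\label{eq:laplace}
q^{\gamma^TB\gamma/4+\ell\cdot\gamma/2+c}\longmapsto q^{\,c-\ell^TB^{-1}\ell/4}.
\end{equation}
Modulo $\Z$, the number $\ell^TB^{-1}\ell/4$ depends only on $\spc$. Hence $Z_{\beta,\spc}\in q^{\Delta_\spc}\Z[q^{\pm1}]((t^{1/2}))$, as claimed in the introduction.

\section{Series Analysis}\label{sec:series}

\subsection{Proof of Theorem \ref{thm:plumbed}(1)}
We begin with the linear algebra of $\beta_\Gamma$. Direct every hole into its vertex, and every edge toward the vertex that carries the outer hole. Define $\partial\colon\Z^C\to\Z^\V$ by letting $(\partial g)_v$ be the sum of $g_c$ over incoming $c$, minus the sum over outgoing $c$. As $\Gamma$ is a tree, an integer vector $g$ is freely and uniquely specified by $\partial g$ and its values $\gamma$ on the $s$ inner holes. We write it as $g=P\gamma+g^\nu$, where $\nu=\partial g$ and $g^\nu$ vanishes on the inner holes. Thus
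\begin{equation}\label{eq:exact}
0\to\Z^s\xrightarrow{\;P\;}\Z^C\xrightarrow{\;\partial\;}\Z^\V\to0
\end{equation}
is exact. Up to sign, $(P\gamma)_c$ is the sum of the $\gamma_i$ enclosed by $c$. With $D=\mathrm{diag}(f_c)$, the definitions give
\[
B=P^TDP,\qquad \partial D\partial^T=-M .
\]
So $\Q^C$ is the $D$-orthogonal sum of $P\Q^s$ and $D\partial^T\Q^\V$, and the form on the second summand is $-M$, which is positive definite. Let $h_\pm$ be the number of holes, including the outer one, with $f_c=\pm1$. Put $h=h_+-h_-$. There are $|\V|-1$ necks, so
\begin{equation}\label{eq:numerics}
b_+=h_+-1,\quad\sigma=h-1,\quad\tr D=|\V|-1+h,\quad h=2-2|\V|-\tr M .
\end{equation}

Next we compute the traces, for generic $\gamma$. Let $n_v=\delta_v+|m_v+\delta_v|$. Since $\Gamma$ is reduced, $n_v\geq2$. By comparing characters, $V(x_1)\otimes\dots\otimes V(x_{n-1})$ contains $V(x_1+\dots+x_{n-1}-\nu)$ with multiplicity $F^+_n(\nu)$. Apply this at each vertex, working toward the outer hole. The summands are indexed by the vectors $g=P\gamma+g^\nu$. The module enclosed by a curve $c$ is $V(g_c)$, except at the outer hole, where $g_c=\gamma_0$ and the module is $V(-g_c)$. The Dehn twist along $c$ acts by $q^{(g_c^2-1)/4}$, and $\mathsf{S}(\nu)=2k+s-1$ by \eqref{eq:gamma0}. Therefore
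\[
\sum_kt^{k+\frac{s-1}2}\Lambda_k(\gamma)=\sum_{\nu}\prod_vF^+_{n_v}(\nu_v)\,t^{\mathsf{S}(\nu)/2}\,q^{(g^TDg-\tr D)/4}.
\]
At a hole $c$, completing the square and using $F_1^+(\eta)=-\eta$ gives
\[
w_c(g_c)\,q^{f_cg_c^2/4}=-f_c\,q^{-f_c/4}\sum_{\eta=\pm1}F_1^+(\eta)\,t^{\eta/2}\,q^{f_c(g_c+\eta)^2/4}.
\]
By \eqref{eq:numerics}, the constant factors in $Z_{\beta_\Gamma}$ multiply to
\[
-(-1)^{b_+}(-1)^{h_+}\,q^{(3\sigma-\tr D-h)/4}=q^{-(3|\V|+\tr M)/4}.
\]
Let $\eta$ now run over the vectors with entries $\pm1$ on holes and $0$ on necks. Put $a=g^\nu+\eta$ and $r=\partial a$. We have shown that $Z_{\beta_\Gamma}$ is the class of
\[
q^{-(3|\V|+\tr M)/4}\sum_{\nu,\eta}\ \prod_vF^+_{n_v}(\nu_v)\prod_{\text{holes }c}F_1^+(\eta_c)\;t^{\mathsf{S}(r)/2}\,q^{(P\gamma+a)^TD(P\gamma+a)/4}.
\]
The critical value of the last exponent is a quarter of the norm of the projection of $a$ to $D\partial^T\Q^\V$. This equals $-r^TM^{-1}r/4$.

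The degree of this Gaussian is the class of $P^TDa$. All the vectors $a$ that occur lie in one coset $A$ of $2\Z^C$. By \eqref{eq:exact} and its dual sequence, $P^TD$ and $\partial$ induce bijections
\[
\frac{d+2\Z^s}{2B\Z^s}\;\longleftarrow\;\frac{A}{2P\Z^s+2D\partial^T\Z^\V}\;\longrightarrow\;\frac{\delta+2\Z^\V}{2M\Z^\V}.
\]
These give the bijection of labels in the theorem.

Finally, fix $r$ and sum over $\nu$ and $\eta$. Since $r_v$ is $\nu_v$ plus the sum of the $\eta_c$ over the holes at $v$, the vertex $v$ contributes the coefficient of $z^{-r_v}$ in the expansion at infinity of $(z-z^{-1})^{2-n_v}(z-z^{-1})^{n_v-\delta_v}$. This is $F^+_{\delta_v}(r_v)$, and we obtain $\Zhh^+_\spc$. \qed

\subsection{Example Calculations}
For $s=1$ and $f_0=f_1=1$, the framings $+1$ and $-1$ give two open books for $S^3$. Their series are
\[
q^{1/2}(t+t^{-1})-2q^{-1/2}\qquad\text{and}\qquad 2q^{1/2}-q^{-1/2}(t+t^{-1}).
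\]
They differ, and they agree at $t=1$.

For the $E_8$ tree the page is a sphere with four holes. The monodromy consists of $-1$, $2$, $3$ and $5$ boundary twists, and $f=(-1,1,1,1)$. The series of the Poincar\'e sphere is
\begin{multline*}
Z_{\beta_\Gamma}(t,q)=q^{-3/2}\big(t^{-1}-(q+q^3+q^7-q^{29})\\
+t\,(q^8+q^{14}+q^{20}-q^{42}-q^{52}-q^{66}+q^{118})+\cdots\big).
\end{multline*}

The next statement produces hyperbolic examples that converge as the plumbed ones do.

\begin{prop}\label{prop:conv}
Let $\beta_N$ be obtained from $\beta$ by adding $N$ right-handed twists at every boundary component. For large $N$, the manifold is a rational homology sphere, and each $Z_{\beta_N,\spc}(t,q)$ converges absolutely for $t\neq0$ and $0<|q|<1$. If $\beta$ is pseudo-Anosov, the manifold is hyperbolic for large $N$.
\end{prop}

\begin{proof}
Use \eqref{eq:matrix} and the formula of the same shape for $R^{-1}$. They give a constant $L$ such that the $k$th term of $\Phi_\beta$ is a signed sum of at most $L^{k+1}$ Gaussians, each multiplied by a power $t^{k+O(1)}$. For real $\gamma$, their exponents are at most $L(1+k^2+\|\gamma\|^2)$ in absolute value. Passing to $\beta_N$ adds $\frac N4\sum_{i=0}^s(\gamma_i^2-1)$ to each exponent. By \eqref{eq:gamma0}, $\sum_{i=0}^s\gamma_i^2$ is at least a positive constant times $k^2+\|\gamma\|^2$. So for large $N$ the linking matrix is positive definite, and each critical value is a minimum of size at least $k^2-O(1)$. This gives convergence. The last claim follows from Thurston's hyperbolization and Dehn filling theorems, applied to the mapping torus of $\beta$.
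\end{proof}

\section{Values at Roots of Unity}\label{sec:roots}

Write a root of unity of order $K\geq2$ as $\xi=e^{2\pi ij/K}$ with $j$ prime to $2K$, and put $\xi^x=e^{2\pi ijx/K}$ for $x\in\Q$. In this section $\{n\}$, $[n]$ and $w_i(n)$ are evaluated at $q=\xi$. The Gauss sums $G_\pm=\sum_{n\bmod2K}\xi^{\pm n^2/4}$ have absolute value $\sqrt{2K}$.

At $q=\xi$, a Gaussian $g$ is $2K$-periodic in each integer variable $\gamma_i$. So
\[
\ev_\xi(g)=G_+^{-b_+}G_-^{-b_-}\sum_{\gamma\in(\Z/2K)^s}g(\gamma)\big|_{q=\xi}
\]
is well defined on $\G_B$. We apply it to series coefficient by coefficient. If $\det B\neq0$, comparison with \eqref{eq:laplace} gives $\ev_\xi Z_\beta=\sum_\spc c_\spc(\xi)Z_{\beta,\spc}(t,\xi)$, where
\[
c_\spc(\xi)=G_+^{-b_+}G_-^{-b_-}\sum_{\gamma\in(\Z/2K)^s}\xi^{(\gamma+B^{-1}\ell)^TB(\gamma+B^{-1}\ell)/4}\qquad(\ell\in\spc).
\]
For $j=1$, Gauss sum reciprocity turns these numbers into the coefficients used in \cite{GPPV}. If $B$ is unimodular, then $c_\spc(\xi)=1$. Indeed, $B^{-1}\ell$ is then integral, and $B\oplus\langle1\rangle\oplus\langle-1\rangle$ is diagonalizable over $\Z$.

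\subsection{The Deformed Surgery Formula}
Let $S_n$ be the $n$-dimensional simple module, and put
\[
J_\beta(n;y)=\tr\big(\beta\,y^{-H}\mid S_{n_1}\otimes\dots\otimes S_{n_s}\big).
\]
This is a Laurent polynomial in $y$ and $q^{1/4}$. It is symmetric under $y\mapsto y^{-1}$, because $\beta$ commutes with the quantum group. It is the colored Jones invariant of the closed braid in the complement of its axis. At $y=q^{\pm1/2}$ it is the usual framed colored Jones polynomial $J_\beta(n)$ of the closure. The WRT invariant is \cite{RT,KM}
\[
\tau_\xi(Y)=U_+^{-b_+}U_-^{-b_-}\sum_{1\leq n_i<K}[n_1]\cdots[n_s]\,J_\beta(n)\big|_{q=\xi},
\]
where, by completing the square,
\begin{equation}\label{eq:U}
U_\pm=\sum_{n=1}^{K-1}[n]^2\xi^{\pm(n^2-1)/4}=\mp\,\xi^{\mp3/4}\,G_\pm/\{1\}.
\end{equation}

We deform the Kirby color as follows. For $1\leq n<2K$, put
\[
\Omega_i(n)=\frac{t^{n/2-K}w_i(n)+t^{K-n/2}w_i(-n)}{t^{-K}-t^K},\qquad\text{and put}\qquad\Omega_i(2K)=\frac{w_i(0)}{t^{-K}-t^K}.
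\]
With $y_\pm=t^{1/2}\xi^{\pm1/2}$ and $q=\xi$, define
\begin{equation}\label{eq:deformed}
\tau_\xi(\beta;t)=\sum_\pm\frac{\pm t^{\pm f_0/2}(y_\pm-y_\pm^{-1})}{2\{1\}^{s+1}U_+^{b_+}U_-^{b_-}}\sum_{1\leq n_i\leq2K}\Omega_1(n_1)\cdots\Omega_s(n_s)\,J_\beta(n;y_\pm).
\end{equation}
This is a rational function of $t^{1/2}$. Its poles in $\C^\times$ satisfy $t^{2K}=1$.

The weights $\Omega_i$ come from the next lemma, which recovers a quasi-periodic function from its odd part.

\begin{lemma}\label{lem:fold}
Let $\Psi\colon\Z\to\C((t^{1/2}))$ satisfy $\Psi(n+2K)=t^{-K}\Psi(n)$. Then
\[
\sum_{n=0}^{2K-1}t^{n/2}w_i(n)\Psi(n)=\sum_{n=1}^{2K}\Omega_i(n)\big(\Psi(n)-\Psi(-n)\big).
\]
\end{lemma}

\begin{proof}
Put $\psi(n)=\Psi(n)-\Psi(-n)$. Then $\psi(2K-n)=t^{-K}\Psi(-n)-t^K\Psi(n)$, so
\[
(t^{-K}-t^K)\Psi(n)=t^{-K}\psi(n)+\psi(2K-n).
\]
Substitute this into the left side and collect the coefficient of each $\psi(n)$, using $\psi(0)=0$ and $w_i(2K-n)=w_i(-n)$.
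\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $\gamma\in\Z^s$, consider the Laurent series
\[
\Psi(\gamma;y)=\sum_{k\geq0}T_k(\gamma)\,y^{2k+s-\mathsf{S}(\gamma)}.
\]
It is the trace of $\beta y^{-H}$ on $\bigotimes_iV(\gamma_i)$. For $n\geq1$ there is an exact sequence $0\to V(-n)\to V(n)\to S_n\to0$. Because $\beta$ is pure, it preserves every tensor product of submodules. Additivity of traces gives
\begin{equation}\label{eq:BGG}
J_\beta(n;y)=\sum_{\varepsilon\in\{\pm1\}^s}\varepsilon_1\cdots\varepsilon_s\,\Psi(\varepsilon_1n_1,\dots,\varepsilon_sn_s;y).
\end{equation}
Coefficient by coefficient in $y$, this is an identity of Laurent polynomials in $q^{1/4}$. So it also holds at $q=\xi$, which we assume from now on.

By \eqref{eq:gamma0}, we have $t^{k+(s-1)/2}=\prod_{i=0}^st^{\gamma_i/2}$ and
\[
\sum_k\Lambda_k(\gamma)\,y^{\gamma_0}=(y^{-1}-y)\Psi(\gamma;y).
\]
Expanding the factor $w_0(\gamma_0)$ in \eqref{eq:Phi} therefore gives
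\[
\Phi_\beta(\gamma)=\sum_\pm\pm t^{\pm f_0/2}(y_\pm-y_\pm^{-1})\,\Psi(\gamma;y_\pm)\prod_{i=1}^st^{\gamma_i/2}w_i(\gamma_i).
\]
By Lemma \ref{lem:shape}, each $T_k$ is $2K$-periodic in each $\gamma_i$. Since $y_\pm^{2K}=t^K$, the function $\Psi(\gamma;y_\pm)$ satisfies the hypothesis of Lemma \ref{lem:fold} in each variable. Apply that lemma $s$ times, and then use \eqref{eq:BGG}. We get
\[
\sum_{\gamma\in(\Z/2K)^s}\Phi_\beta(\gamma)=2\{1\}^{s+1}U_+^{b_+}U_-^{b_-}\,\tau_\xi(\beta;t),
\]
with the right side expanded at $t=0$. By \eqref{eq:U},
\[
(-1)^{b_+}\xi^{3\sigma/4}\,G_+^{-b_+}G_-^{-b_-}\,U_+^{b_+}U_-^{b_-}=\{1\}^{-b_+-b_-}.
\]
As $b_1(Y)=s-b_+-b_-$, this proves the formula for $\ev_\xi Z_\beta$. Convergence for $0<|t|<1$ follows from the location of the poles.

It remains to let $t^{1/2}\to1$. The denominator of each $\Omega_i(n)$ has a simple zero there, and the numerator vanishes. So $\tau_\xi(\beta;t)$ is regular there. For $n<2K$, l'H\^opital's rule gives
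\[
\Omega_i(n)\big|_{t=1}=\Big(1-\frac n{2K}\Big)\{n\}-\frac{f_i}{2K}\big(\xi^{n/2}+\xi^{-n/2}\big).
\]
In particular, $\Omega_i(n)-\Omega_i(2K-n)=\{n\}$ at $t=1$.

At $t=1$, both $J_\beta(n;y_+)$ and $J_\beta(n;y_-)$ equal $J_\beta(n)$. The first symmetry principle for colored Jones polynomials \cite{KM,Le} says that at $q=\xi$ the value $J_\beta(n)$ changes sign under $n_i\mapsto2K-n_i$, and vanishes if $K$ divides some $n_i$. So the inner sum in \eqref{eq:deformed} becomes
\[
\sum_{1\leq n_i<K}\{n_1\}\cdots\{n_s\}\,J_\beta(n).
\]
Finally, $\sum_\pm\pm(y_\pm-y_\pm^{-1})=2\{1\}$ at $t=1$. Hence $\tau_\xi(\beta;1)=\tau_\xi(Y)$. \qed

\begin{remark}
For an integral homology sphere, the functions $\tau_\xi(\beta;t)$ determine $Z_\beta(t,q)$, since a Laurent polynomial is determined by infinitely many of its values. Together with \eqref{eq:average}, this characterizes the AJK series of a Brieskorn sphere in terms of finite-dimensional representations at roots of unity.
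\end{remark}

\section{Radial Limits}\label{sec:radial}

\subsection{Proof of Theorem \ref{thm:plumbed}(2)}
Put $N=K|\det M|$. Consider the function on $\delta+2\Z^\V$ that equals $\xi^{-r^TM^{-1}r/4}$ on $\spc$ and vanishes elsewhere. Every vector of $2N\Z^\V$ has the form $2Mx$ with $x\in K\Z^\V$. Adding it to $r$ preserves $\spc$ and changes $r^TM^{-1}r/4$ by $r\cdot x+x^TMx\in K\Z$. So the function is $2N$-periodic, and it can be written as a finite sum $\sum_\theta c_\theta\prod_v\theta_v^{r_v}$ with $\theta_v^{2N}=1$.

Omit the prefactor in \eqref{eq:AJK}, and write $z_v=t^{1/2}\theta_v$. Then
\begin{align*}
\Zhh^+_\spc(t,\xi)&=\sum_\theta c_\theta\prod_v(z_v^{-1}-z_v)^{2-\delta_v},\\
\Zhh_\spc(t,\xi e^{-\epsilon})&=\sum_\theta c_\theta\sum_re^{\epsilon\,r^TM^{-1}r/4}\prod_v\widehat F_{\delta_v}(r_v)z_v^{r_v}.
\end{align*}
The first line proves rationality.

The Fourier series $\sum_r\widehat F_\delta(r)z^r$ is a distribution on the unit circle. It is the average of the boundary values of $(z^{-1}-z)^{2-\delta}$ from the two sides, so it agrees with this function away from $z=\pm1$. The inner sum in the second line is the convolution of the tensor product of these distributions with a heat kernel on the torus, since $M$ is negative definite. By Poisson summation, this kernel is an approximate identity that tends to zero, with all its derivatives, outside each neighborhood of the identity. So the convolution converges to $\prod_v(z_v^{-1}-z_v)^{2-\delta_v}$ at every point where all $z_v^2\neq1$. This holds for $t=\zeta$, because $z_v^{2N}=\zeta^N\neq1$. Part (1) now gives part (2), and the last statement of the theorem follows from Theorem \ref{thm:main}. \qed

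\subsection{Brieskorn Spheres}
Let $\Sigma=\Sigma(a_1,a_2,a_3)$ and $p=a_1a_2a_3$. Label the central vertex $0$ and the leaves $1,2,3$. The matrix $-M^{-1}$ has entries $p$, $p/a_i$ and $p/(a_ia_j)$ in positions $(0,0)$, $(0,i)$ and $(i,j)$ for distinct leaves $i,j$; see \cite[Section 4.6]{GM}. The Casson invariant satisfies \cite{NN}
\[
-24\lambda(\Sigma)=\tr M+3|\V|+\sum_v(2-\delta_v)(M^{-1})_{vv}.
\]
Substituting into \eqref{eq:AJK} gives
\begin{equation}\label{eq:brieskorn}
\Zhh^+_\Sigma(t,q)=-q^{6\lambda(\Sigma)}\sum_{m>0\text{ odd}}\ \sum_{\varepsilon\in\{\pm1\}^3}\varepsilon_1\varepsilon_2\varepsilon_3\;t^{(m+\varepsilon_1+\varepsilon_2+\varepsilon_3)/2}\,q^{Q/2},
\end{equation}
where
\[
Q=\frac{m^2+1}2\,p+m\sum_i\varepsilon_i\frac p{a_i}+\varepsilon_2\varepsilon_3a_1+\varepsilon_1\varepsilon_3a_2+\varepsilon_1\varepsilon_2a_3 .
\]
Note that $Q$ is a polynomial in $a_1,a_2,a_3$ with integer coefficients.

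\begin{remark}
When $\zeta^K=1$, the radial limit still exists \cite[Theorem 1.1]{LM}, while $\tau_\xi(\beta_\Gamma;t)$ may have a pole at $\zeta$. The limit is then a finite part of the same surgery formula. At one hole of the $i$th leaf, replace $t$ in $w_c$ by a new variable $t_i$. The identities of Sections \ref{sec:series} and \ref{sec:roots} persist, with $t_i^{\varepsilon_i/2}$ in place of $t^{\varepsilon_i/2}$ in \eqref{eq:brieskorn}. The radial limit is the constant term at $x=0$ of $2\{1\}\tau_\xi$ along the curve
\[
t=\zeta e^{-2x},\qquad t_i=\zeta e^{-2x/a_i}.
\]
To see this, put $u=m+\sum_i\varepsilon_i/a_i$. The curve inserts the cutoff $e^{-xu}$ into a sum whose coefficients are periodic in $m$, while the radial limit inserts $e^{-\epsilon pu^2/4}$. By the Euler--Maclaurin formula, the two cutoffs give the same constant term. The two halves of \eqref{eq:average} also have the same constant term, because the symmetry $(m,\varepsilon)\mapsto(-m,-\varepsilon)$ of $Q$ makes the rational function invariant under inverting $t$ and all the $t_i$.
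\end{remark}

\section{Proof of Theorem \ref{thm:nogo}}\label{sec:nogo}

Put $w(n)=t^{1/2}\xi^{n/2}-t^{-1/2}\xi^{-n/2}$. Suppose that $(a_1,a_2,a_3)\equiv(0,e,e)\pmod{2K}$ with $e=\pm1$. Then $Q\equiv\varepsilon_1(m+e\varepsilon_2+e\varepsilon_3)\pmod{2K}$. Summing the geometric series in \eqref{eq:brieskorn} gives
\begin{equation}\label{eq:Pe}
\Zhh^+_\Sigma(t,\xi)=\xi^{6\lambda(\Sigma)}P_e(t),\qquad P_e(t)=t^{1/2}\frac{w(e)^2}{w(1)}-t^{-1/2}\frac{w(-e)^2}{w(-1)}.
\end{equation}
By Theorem \ref{thm:plumbed}, the radial limit of $\Zhh_\Sigma(\zeta,q)$ at $\xi$ is $\xi^{6\lambda(\Sigma)}P_e(\zeta)$.

Let $(a,b,c)=(2K,2K+1,2K-1)$. These integers are pairwise coprime. Let $Y$ be $\Sigma(a,b,c)$ with its orientation reversed. For $n\geq1$, performing $-1/n$ surgery on the exceptional fibers of $Y$ of orders $c$ and $b$ gives, respectively,
\[
Y_n=\Sigma(a,b,nab-c)\qquad\text{and}\qquad Y_n'=\Sigma(a,nac-b,c),
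\]
with their standard orientations; see \cite{Saveliev} for surgery on exceptional fibers. The first family satisfies \eqref{eq:Pe} with $e=1$, and the second with $e=-1$.

Suppose that $I$ exists. Then $I(Y_n)=\xi^{6\lambda(Y_n)}P_1(\zeta)$ for $n\geq1$. By Casson's surgery formula, the Casson invariant of the $-1/n$ surgery is an affine function of $n\in\Z$. So both sides are exponential polynomials on $\Z$, and they must also agree at $n=0$. The same argument applies to $Y'_n$. Hence
\[
\xi^{6\lambda(Y)}P_1(\zeta)=I(Y)=\xi^{6\lambda(Y)}P_{-1}(\zeta).
\]
However,
\begin{align*}
P_1(t)-P_{-1}(t)&=\big(w(1)^2-w(-1)^2\big)\Big(\frac{t^{1/2}}{w(1)}+\frac{t^{-1/2}}{w(-1)}\Big)\\
&=\frac{\xi^{-1/2}(\xi-\xi^{-1})(t-t^{-1})^2}{t+t^{-1}-\xi-\xi^{-1}}.
\end{align*}
Since $K\geq3$, $\zeta\neq\pm1$ and $\zeta\neq\xi^{\pm1}$, this is finite and nonzero at $t=\zeta$. This contradiction proves the theorem. \qed

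\end{document}
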